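\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C_\beta}
\newcommand{\cA}{\mathcal A_\beta}
\newcommand{\Co}{\mathcal C_0}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\overline\Omega}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
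\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Droplets in the full range of contact angles]{Minimizing movements for mean curvature flow of droplets in the full range of contact angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the minimizing movements scheme of Bellettini and Kholmatov for a droplet on a hyperplane, with a measurable contact angle which may take all values in $[0,\pi]$. We prove that generalized minimizing movements exist and are $\frac12$-H\"older in time, with an explicit constant independent of the angle. They are weak solutions of the flow up to the boundary, in every dimension and without any convergence assumption. We also show that complete wetting makes the perimeter infinite at once, and that in ambient dimension at least three the H\"older constant is not bounded by a fixed multiple of the initial perimeter.
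\end{abstract}

\maketitle

\section{Introduction}

By Young's law, a liquid meets a solid at an angle determined by the materials. The two extreme values are of particular interest in the theory of wetting: at angle $0$ the liquid spreads into a film, and at angle $\pi$ it is repelled by the solid. These are also the values at which the usual estimates of capillarity theory degenerate.

This paper deals with the mean curvature flow of a droplet on a substrate where all angles may occur, in an arbitrary measurable pattern. Let $\Om=\R^n\times(0,+\infty)$, $n\ge1$, and let $\beta:\p\Om\to[-1,1]$ be the cosine of the contact angle. We look for sets $E(t)\subset\Om$ such that
\begin{equation}\label{mcf}
V=H\quad\text{on }\Om\cap\p E(t),\qquad \nu_{E(t)}\cdot e_{n+1}=\beta\quad\text{on the contact set},
\end{equation}
where $V$ and $H$ are the normal velocity and mean curvature vectors.

Bellettini and Kholmatov \cite{BK} adapted to \eqref{mcf} the scheme of Almgren, Taylor and Wang \cite{ATW} and of Luckhaus and Sturzenhecker \cite{LS}. For $G,F\in BV(\Om,\{0,1\})$ and $\lambda\ge2$ let
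$$
\cC(G)=P(G,\Om)-\int_{\p\Om}\beta\chi_G\,d\cH^n,\qquad
\cA(G,F,\lambda)=\cC(G)+\lambda\int_{G\Delta F}\dist(x,\Om\cap\p F)\,dx .
$$

\begin{definition}
Let $E_\lambda(0)=E_0$ and, for $k\ge1$, let $E_\lambda(k)$ be any minimizer of $\cA(\cdot,E_\lambda(k-1),\lambda)$; the empty set is followed by the empty set. A family $\{E(t)\}_{t\ge0}$ of subsets of $\Om$ is a generalized minimizing movement (GMM) starting from $E_0$ if, for some $\lambda_j\to+\infty$,
\begin{equation}\label{gmm}
|E_{\lambda_j}([\lambda_jt])\Delta E(t)|\to0\qquad\text{for every }t\ge0 .
\end{equation}
\end{definition}

Suppose that $E_0$ is bounded and $\|\beta\|_\infty\le1-2\kappa$ with $\kappa>0$. Then \cite[Theorem 7.1]{BK} gives a GMM, and the estimate
\begin{equation}\label{old}
|E(t)\Delta E(s)|\le\theta(n,\kappa)P(E_0)|t-s|^{1/2},\qquad s,t>0,\ |t-s|<1,
\end{equation}
with $\theta(n,\kappa)$ of order $\kappa^{-n-2}$. By \cite[Theorem 8.6]{BK}, a GMM is a distributional solution of \eqref{mcf} if $n\le6$, the perimeters converge, $\beta$ is Lipschitz, and the perimeters of the wetted regions satisfy a uniform bound.

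Later work treats consistency with smooth flows \cite{Kh}, a volume constraint \cite{Ja}, and convergence to level set solutions \cite{EG,EJ}. For a constant angle, weak solutions have also been obtained from the Allen--Cahn equation \cite{HL} and by elliptic regularization \cite{Ta1}. All these results keep the angle away from $0$ and $\pi$. In the absence of a boundary, De Gennaro and Stuvard \cite{DS} have recently shown for $n\le6$ that the scheme produces Brakke flows and generalized $BV$ flows, without assuming convergence of the perimeters.

Here we only assume that
\begin{equation}\label{hyp}
E_0\in BV(\Om,\{0,1\})\text{ is nonempty and bounded},\qquad \beta:\p\Om\to[-1,1]\text{ is Borel}.
\end{equation}
This is exactly the range in which $\cC$ is lower semicontinuous \cite[Lemma 3.5]{BK}. In this range $\cC$ does not control the perimeter, and the density estimates at $\p\Om$, on which \cite{BK} relies, are not available.

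Sections \ref{sec:prel} and \ref{sec:min} contain the notation, the existence of minimizers and their calibration. Section \ref{sec:step} is the technical core. There we show, without boundary density estimates, that the layer adjacent to $\p\Om$ does not transport energy in the limit (Lemma \ref{lem:layer} and Proposition \ref{prop:transport}). The derivation of Brakke's inequality from a calibration, by comparison with a smooth deformation of the previous set, is due to \cite{DS}. We replace the curvature estimate used there, which needs $n\le6$, by a comparison of the calibration with the gradient of the distance function.

In Section \ref{sec:ex} we state the main result (Theorem \ref{thm:ex}): \emph{under \eqref{hyp} a GMM exists, and every GMM satisfies
$$
|E(t)\Delta E(s)|^2\le2\,\cC(E_0)\Big(\cC(E_0)+\int_{\R^n}e^{-\dist(\hat x,\pi(E_0))^2/4t}\,d\hat x\Big)(t-s),\qquad 0<s<t,
$$
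where $\pi$ is the projection onto $\p\Om$. If $-1\le\beta\le1-2\kappa$ with $\kappa\in(0,\frac12]$, then \eqref{old} holds with $1/(2\sqrt\kappa)$ in place of $\theta(n,\kappa)$.} As $\cC(E_0)\le P(E_0)$, the first bound is uniform in $\beta$.

In Section \ref{sec:weak} we prove that every GMM is a weak solution of \eqref{mcf} (Theorem \ref{thm:weak}). The motion law and Brakke's inequality up to $\p\Om$ hold under \eqref{hyp} alone. For the distributional angle condition we take $\beta\in W^{1,1}_{\rm loc}$, or $\beta$ continuous with $|\beta|<1$. A bound on the perimeter of the wetted region, assumed in \cite{BK}, becomes part of the conclusion.

The last two sections show that the statement of \cite[Theorem 7.1]{BK} has to change in the full range. If $\beta\equiv1$, the droplet instantly becomes unbounded and of infinite perimeter (Proposition \ref{prop:spread}). If $n\ge2$, no constant in \eqref{old} works for all $\beta$ (Theorem \ref{thm:counter}). We do not know whether such a constant exists for $n=1$.

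\section{Some preliminaries}\label{sec:prel}

\subsection{Notation}
We write $x=(\hat x,y)\in\R^n\times\R$, $e=e_{n+1}$, and $X=(X',X_y)$ for vectors. Functions on $\R^n=\p\Om$ are also regarded as functions on $\bOm$ independent of $y$. We set $\hat B_R=\{|\hat x|<R\}$ and $Z_R=\hat B_R\times[0,+\infty)$. A field $X\in C_c^1(\bOm,\R^{n+1})$ is \emph{admissible} if $X_y=0$ on $\p\Om$. The tangential and the horizontal divergence are denoted by $\dv_\tau$ and $\dv'$. We fix a smooth nonincreasing $\eta$, equal to $1$ on $[0,1]$ and to $0$ on $[2,+\infty)$, and put $\eta_\delta(y)=\eta(y/\delta)$.

For sets of finite perimeter we refer to \cite{AFP,Ma}. A set $G\subset\Om$ is identified with its points of density one. We denote by $\Tr(G)$ its trace on $\p\Om$ and by $\nu$ its outer normal, and we put
$$
\Sigma_G=\Om\cap\p G,\qquad\mu_G=\cH^n\res(\Om\cap\p^*G),\qquad m_G=\mu_G-\beta\,\cH^n\res\Tr(G).
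$$
Thus $\cC(G)=m_G(\bOm)$. Finally, $\Co=\cC(E_0)$ and $P(G)=P(G,\R^{n+1})$.

\subsection{The capillary energy as a measure}
Let $G\in BV(\Om,\{0,1\})$. Slicing by vertical lines gives, for bounded Borel $\psi$ on $\R^n$,
\begin{equation}\label{trace}
\int_{\Tr(G)}\psi\,d\hat x=\int\psi\,\nu_y\,d\mu_G .
\end{equation}
Since $|\nu'|^2\le2(1-|\nu_y|)$, it follows that for $\psi\ge0$
\begin{equation}\label{basic}
\begin{gathered}
m_G(\psi)=\int\psi(1-\beta\nu_y)\,d\mu_G\ge\frac12\int\psi|\nu'|^2d\mu_G,\qquad
\mu_G(\psi)\le m_G(\psi)+\int_{\R^n}\psi\,d\hat x,\\
(1-b)\mu_G(\psi)\le m_G(\psi)\quad\text{if }\beta\le b,\ b\in[0,1).
\end{gathered}
\end{equation}
Likewise, for $0\le\phi\in C^1_c(\bOm)$ or $\phi\equiv1$ we have $m_G(\phi)=\int\phi(1-\beta\nu_y)d\mu_G+\int_G\beta\p_y\phi\,dx$. The first integral is the supremum of $\mu_G(\zeta\phi)-\int_G\beta\p_y(\zeta\phi)dx$ over $\zeta\in C_c^1(\Om,[0,1])$. Hence $G\mapsto m_G(\phi)$ is $L^1(\Om)$-lower semicontinuous.

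\begin{lemma}[\textbf{Cutting}]\label{lem:cut}
Let $G\in BV(\Om,\{0,1\})$, let $O\subset\R^{n+1}$ be open, and let $A=G\cap O$ be bounded. Suppose that, near $\overline A$, the boundary $\p O$ is smooth and $N$ is a $C^1$ field with $|N|\le1$ which equals the inner unit normal on $\p O$. Then
$$
\cC(G)-\cC(G\setminus A)\ge\int_A\dv N\,dx+\int_{\Tr(A)}(N_y-\beta)\,d\hat x .
$$
\end{lemma}

\begin{proof}
Cut off $N$ away from $\overline A$. By the divergence theorem,
$\cC(G)=\int(1-N\cdot\nu)d\mu_G+\int_G\dv N+\int_{\Tr(G)}(N_y-\beta)$.
The first term does not increase when $A$ is removed, because $\nu=N$ on the newly created boundary.
\end{proof}

\section{Minimizers of the capillary Almgren--Taylor--Wang-type functional}\label{sec:min}

From now on \eqref{hyp} holds and $h=1/\lambda$. Let $F\in BV(\Om,\{0,1\})$ be nonempty and bounded, and let $d$ be the signed distance from $\Sigma_F$, negative in $F$. It is $1$-Lipschitz in $\Om$, and $\cA(G,F,\lambda)$ differs from $\cC(G)+\lambda\int_Gd\,dx$ by a constant. Put
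$$
K=(n+3)\sqrt\lambda,\qquad f=\max\{-K,\min\{\lambda d,K\}\}.
$$

\begin{proposition}[\textbf{Existence of minimizers}]\label{prop:min}
The functionals $\cA(\cdot,F,\lambda)$ and $G\mapsto\cC(G)+\int_Gf\,dx$ attain their minima, and have the same minimizers. Every minimizer $E$ satisfies $\lambda|d|\le K$ on $E\Delta F$; in particular it is bounded.
\end{proposition}

\begin{proof}
Let $B=B_r(x_0)\subset\subset\Om$. Lemma \ref{lem:cut} with $N=(x_0-x)/r$, and the same computation for the complement, give
\begin{equation}\label{ball}
\cC(G\setminus B)\le\cC(G)+\tfrac{n+1}r|G\cap B|,\qquad\cC(G\cup B)\le\cC(G)+\tfrac{n+1}r|B\setminus G|.
\end{equation}
Every point of $\Om$ lies in a ball of radius $\sqrt h$ compactly contained in $\Om$. So $\{\lambda|d|>K\}$ is covered by countably many such balls on which $|f|>(n+1)/\sqrt h$. Given $G$, we successively remove the balls where $d>0$ and add those where $d<0$. Both functionals decrease, strictly unless the set is unchanged. By \eqref{basic} and lower semicontinuity, the limit $\tilde G$ is a bounded set of finite perimeter, it is a better competitor unless $\tilde G=G$, and $\tilde G\Delta F\subset\{\lambda|d|\le K\}$. On sets with this last property the two functionals differ by a constant, and minimizing sequences are compact by \eqref{basic}.
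\end{proof}

From \eqref{ball} we also get, for $r'=r+(n+1)h/r$ and $B_{r'}(x)\subset\Om$,
\begin{equation}\label{ballbar}
B_{r'}(x)\subset F\ \Rightarrow\ B_r(x)\subset E,\qquad B_{r'}(x)\cap F=\emptyset\ \Rightarrow\ B_r(x)\cap E=\emptyset .
\end{equation}
A minimizer $E$ minimizes the perimeter inside $\Om$ up to $K$ times the volume of the variation, and $f$ is Lipschitz. We use the following consequences of the interior regularity theory \cite[Part III]{Ma}. The set $\Sigma_E$ has zero volume, and $\Om\cap\p^*E$ is a $C^2$ hypersurface whose mean curvature is at most $K$ in modulus. A point at which $\Sigma_E$ is touched by a ball belongs to $\p^*E$, since a minimizing cone contained in a half-space is a half-space.

\begin{proposition}[\textbf{Uniform tails}]\label{prop:tail}
If $E_0\subset\hat B_{R_0}\times(0,R_0)$, then
$E_\lambda(k)\subset\{y\le R_0\min\{1,\exp(R_0+3kh-|\hat x|)\}\}$ for all $k\ge0$.
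\end{proposition}

\begin{proof}
Let $E$ minimize $\cA(\cdot,F,\lambda)$. If $F\subset\{y\le R_0\}$, then $E\subset\{y\le R_0\}$ by Lemma \ref{lem:cut} with $N=e$. Next let $\Phi=\xi\cdot\hat x+\log y$ with $|\xi|=1$, and $N=\nabla\Phi/|\nabla\Phi|$. Then $\dv N=-y(1+y^2)^{-3/2}>-\min\{y,1\}$. Suppose that $F\subset\{\Phi\le c\}$ and $\Phi(x)>c+3h$. On the ball of center $x$ and radius $h\min\{y,1\}$ we have $\Phi\ge\Phi(x)-h+\log(1-h)>c$. Hence $\lambda d+\dv N>0$ on $\{\Phi>c+3h\}$, and Lemma \ref{lem:cut} gives $E\subset\{\Phi\le c+3h\}$. We conclude by induction, $\xi$ being arbitrary.
\end{proof}

The next result is a capillary version of the calibrations in \cite{Ch,DS}. The measure $\rho_G$ is $(1-z\cdot\nu)\mu_G$, with the normal trace understood as in \cite{An}.

\begin{proposition}[\textbf{Calibration}]\label{prop:cal}
Let $E$ minimize $\cA(\cdot,F,\lambda)$. There are $z\in L^\infty(\Om,\R^{n+1})$ and $g\in L^\infty(\Om)$ such that $|z|\le1$, $|g|\le K$, $g+f\le0$ in $E$, $g+f\ge0$ in $\Om\setminus E$, and
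\begin{equation}\label{divz}
\int_\Om(gu+z\cdot\nabla u)\,dx=-\int_{\p\Om}\beta u\,d\hat x\qquad\text{for all }u\in W^{1,1}(\Om).
\end{equation}
For bounded $G\in BV(\Om,\{0,1\})$, the formula
$\rho_G(\phi)=m_G(\phi)-\int_G(g\phi+z\cdot\nabla\phi)dx$, with $\phi$ Lipschitz, defines a measure with $0\le\rho_G\le2\mu_G$. Moreover $\rho_E=0$, so that
\begin{equation}\label{ident}
m_G(\phi)-m_E(\phi)=\rho_G(\phi)+\int_\Om(\chi_G-\chi_E)(g\phi+z\cdot\nabla\phi)\,dx .
\end{equation}
\end{proposition}

\begin{proof}
Let $I_1(u)=\int_\Om|Du|-\int_{\p\Om}\beta u$ on $BV(\Om)$, and $I_1=+\infty$ elsewhere in $L^1(\Om)$. Let $I_2(u)=\int_\Om\Psi(x,u)dx$, where $\Psi(x,\cdot)$ vanishes at $0$ and has slopes $-K$, $f(x)$, $K$ on $(-\infty,0)$, $(0,1)$, $(1,+\infty)$. Both functionals are convex, and $I_2$ is Lipschitz on $L^1(\Om)$. By the coarea formula, Proposition \ref{prop:min} and $\mathcal C_{\pm\beta}\ge0$, the function $\chi_E$ minimizes $I_1+I_2$. As $I_2$ is continuous, $\p(I_1+I_2)=\p I_1+\p I_2$ \cite[Chapter I]{ET}. So there is $g\in\p I_1(\chi_E)$ with $-g\in\p I_2(\chi_E)$. The latter means that $-g\in[f,K]$ in $E$ and $-g\in[-K,f]$ outside $E$.

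By homogeneity, $\int gu\le I_1(u)$ for all $u$, with equality for $u=\chi_E$. In particular $\int_\Om gu+\int_{\p\Om}\beta u\le\|\nabla u\|_{L^1}$ on $W^{1,1}(\Om)$, and the Hahn--Banach theorem gives $z$. Apply \eqref{divz} to $\phi u_i$, where $\phi\ge0$ has compact support in $\bOm$ and $u_i\in W^{1,1}(\Om)$ converge strictly to $\chi_G$. In the limit we get $|\rho_G(\phi)-\mu_G(\phi)|\le\mu_G(\phi)$. Finally $\rho_E(1)=I_1(\chi_E)-\int_Eg=0$.
\end{proof}

\section{Estimates for a single time step}\label{sec:step}

In this section $k\ge2$, $F=E_\lambda(k-1)\ne\emptyset$ and $E=E_\lambda(k)$, so that $F$ is itself a minimizer. We keep the notation of Section \ref{sec:min} and set
$$
q=\lambda\big(\cC(F)-\cC(E)\big),\qquad J(X)=\lambda\int_\Om(\chi_E-\chi_F)\,X\cdot\nabla d\,dx .
$$
On $E\Delta F$ we have $(\chi_F-\chi_E)g\ge\lambda|d|$. Thus \eqref{ident} gives
\begin{equation}\label{diss}
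\rho_F(\Om)+\lambda\int_{E\Delta F}|d|\,dx\le\rho_F(\Om)+\int_{E\Delta F}|g|\,dx=hq\le\Co .
\end{equation}
Constants $C$ may depend on $n$, $E_0$, $R$, and on the supports and norms of the test functions, but not on $h$ or $k$. For instance, $\mu_E(Z_R)+\mu_F(Z_R)\le C$ by \eqref{basic}. The symbol $o(1)$ denotes a quantity which tends to zero with $h$, uniformly in $k$ and for test functions with fixed bounds on supports and norms.

\begin{lemma}[\textbf{$L^1$-estimate}]\label{lem:tube}
Let $0<\ell\le C\sqrt h$, and let $\phi:\R^{n+1}\to[0,1]$ be Lipschitz and supported in $Z_R\cap\{y\ge\ell\}$. Then, with constants independent of $\phi$,
\begin{equation}\label{tube}
|\{|d|<\ell\}\cap Z_R|\le C\ell,\qquad\int_{\{|d|<\ell\}}\phi\,dx\le2\ell\mu_F(\phi)+C\ell^2(\sqrt\lambda+\Lip\phi).
\end{equation}
Moreover, for every $M>0$,
\begin{equation}\label{L1}
\lambda|(E\Delta F)\cap\{|d|\ge Mh\}|\le q/M,\qquad\lambda|(E\Delta F)\cap Z_R|\le C\sqrt{1+q}.
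\end{equation}
\end{lemma}

\begin{proof}
We argue as in \cite{HK}. If $0<|d(x)|<\min\{\ell,y\}$, then a nearest point $p\in\overline{\Sigma_F}$ lies in $\Om$, hence in $\p^*F$. We have $x=p+s\nu(p)$ with $s=d(x)$, and the principal curvatures at $p$ satisfy $1+s\kappa_i\ge0$. So the Jacobian $\prod(1+s\kappa_i)$ of $(p,s)\mapsto p+s\nu(p)$ is at most $\exp(K\ell)$ there. By the area formula, for Borel $\phi\ge0$,
$$
\int_{\{|d|<\min\{\ell,y\}\}}\phi\,dx\le\exp(K\ell)\int_{-\ell}^\ell\int\phi(p+s\nu)\,d\mu_F\,ds .
$$
Since $|Z_R\cap\{y\le\ell\}|\le C\ell$, this gives \eqref{tube}. The first bound in \eqref{L1} follows from \eqref{diss}. Together with \eqref{tube} it yields $\lambda|(E\Delta F)\cap Z_R|\le q/M+CM$. We take $M=\sqrt{1+q}$, which is allowed because $hq\le\Co$.
\end{proof}

\begin{lemma}[\textbf{Mean curvature}]
If $X$ is admissible and vanishes on $\p\Om$, then
\begin{equation}\label{EL}
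\int\dv_\tau X\,d\mu_E=-\lambda\int d\,X\cdot\nu\,d\mu_E=-J(X)-\lambda\int_{E\Delta F}|d|\dv X\,dx .
\end{equation}
The second equality holds for all admissible $X$. For $0\le\phi\in C_c^1(\Om)$,
\begin{equation}\label{L2}
\int\phi\,(\lambda d)^2\,d\mu_E\le2\lambda^2\int_{E\Delta F}\phi|d|\,dx+C\sqrt h\,q .
\end{equation}
\end{lemma}

\begin{proof}
The first equality is the Euler--Lagrange equation. The second is the divergence theorem for the field $d\,X$ on $E$ and on $F$. For \eqref{L2}, use \eqref{ident} with $G=F$ and the test function $\phi d^2$, which vanishes on $\Sigma_F$. As $(\chi_E-\chi_F)g\le0$, we get $\mu_E(\phi d^2)\le\int_{E\Delta F}(2\phi|d|+d^2|\nabla\phi|)$. It remains to use $|d|\le C\sqrt h$ on $E\Delta F$ and \eqref{diss}.
\end{proof}

We do not have an $L^2$-bound for the curvature up to $\p\Om$. The next lemma takes its place.

\begin{lemma}[\textbf{The boundary layer}]\label{lem:layer}
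Let $\delta\in(0,1)$.
\begin{itemize}
\item[a)] $\int_{Z_R\cap\{y<\delta\}}(1-\beta\nu_y)\,d\mu_G\le C\delta\sqrt\lambda$ for $G=E$ and for $G=F$.
\item[b)] If $U\subset\hat B_R$ is open and $|\beta|\le b<1$ in $U$, then $(1-b)P(\Tr(E),U)\le C\sqrt{1+q}$.
\item[c)] $\int_{Z_R}\eta_\delta|\nu'|^2d\mu_E\le C\delta\sqrt{1+q}$.
\item[d)] $|J(\eta_\delta X)|\le C\delta^{1/4}(1+q)$ if $X$ is admissible and $\delta\ge h$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\zeta\in C_c^1(\hat B_{R+1},[0,1])$ with $\zeta=1$ on $\hat B_R$.

a) Let $T(x)=x-\delta\zeta(\hat x)e$ and $G_\delta=T(G)\cap\Om$. The shear $T$ preserves volume and the element $\nu_y\,d\cH^n$, and multiplies areas by at most $1+\delta|\nabla\zeta|$. Hence, by \eqref{basic},
\begin{equation}\label{shear}
\int_{\{y<\delta\zeta\}}(1-\beta\nu_y)\,d\mu_G\le C\delta+\cC(G)-\cC(G_\delta).
\end{equation}
Vertical slicing gives $|G_\delta\Delta G|\le\delta\mu_G(\zeta)$. By minimality, $\cC(G)-\cC(G_\delta)\le K|G_\delta\Delta G|$.

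b) Set
$$
I(G)=\int(\chi_{G_\delta}-\chi_G)d\,dx=\int_{G\cap\{y>\delta\zeta\}}(d\circ T-d)\,dx-\int_{G\cap\{y<\delta\zeta\}}d\,dx .
$$
Since $(\chi_E-\chi_F)d\ge0$, we have $I(E)-I(F)\le\delta\int_{E\Delta F}\zeta$. Since $|d|\le\delta$ on $F_\delta\Delta F$, we have $I(F)\le C\delta^2$. By minimality $\cC(E)-\cC(E_\delta)\le\lambda I(E)$. So \eqref{shear} and \eqref{L1} give
$$
(1-b)\,\delta^{-1}\mu_E(U\times(0,\delta))\le C\sqrt{1+q}+C\lambda\delta .
$$
The functions $\delta^{-1}\int_0^\delta\chi_E\,dy$ have variation at most $\delta^{-1}\mu_E(U\times(0,\delta))$ in $U$, and tend to $\chi_{\Tr(E)}$ as $\delta\to0$. This proves b).

c) Use \eqref{EL} with $X=\zeta\gamma e$, where $\gamma(y)=\int_0^y\eta_\delta\le2\delta$. Here $\dv X\ge0$ and $\dv_\tau X=\zeta\eta_\delta|\nu'|^2-\gamma\nu_y\nabla\zeta\cdot\nu'$, and $|J(X)|\le C\delta\sqrt{1+q}$ by \eqref{L1}.

d) As $|\eta_\delta X_y|\le C\delta$, the vertical component contributes at most $C\delta\sqrt{1+q}$. In the horizontal part we replace $d$ by its truncation $d_M$ at the levels $\pm Mh$. By \eqref{L1} the error is at most $Cq/M$. By the divergence theorem,
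$$
\lambda\int(\chi_E-\chi_F)\eta_\delta X'\cdot\nabla'd_M\,dx=\lambda\int\eta_\delta d_MX'\cdot\nu'd\mu_E-\lambda\int_{E\Delta F}\eta_\delta|d_M|\dv'X'dx .
$$
By c) and \eqref{diss}, this is at most $C(M\delta^{1/2}+h)(1+q)$ in modulus. We choose $M=\delta^{-1/4}$.
\end{proof}

For static drops, bounds on the contact set in the spirit of b) go back to \cite{CM}.

\begin{proposition}[\textbf{The energy flux}]\label{prop:transport}
For admissible $X$,
$$
\Big|\lambda\int_\Om(\chi_E-\chi_F)X\cdot z\,dx-J(X)\Big|\le o(1)(1+q).
$$
\end{proposition}

\begin{proof}
Let $X$ be supported in $Z_R$. Fix $1\le M\le M_1$, $M_2\ge4M_1$ and $\eps\in(0,1)$. Put $\ell=Mh$, $\delta=2M_1h$, and write $X=(1-\eta_\delta)X+\eta_\delta X$.

\textbf{Step 1: above the layer.} Take $\phi$ with values in $[0,1]$, equal to $1$ on $Z_R\cap\{y\ge\delta\}$, supported in $Z_{R+1}\cap\{y\ge\delta/2\}$, and with $\Lip\phi\le C/\delta$. Let $\psi=\phi\,(\ell-|d|)^+$. By \eqref{divz} and the definition of $\rho_F$,
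$$
2\mu_F(\psi)-2\rho_F(\psi)=\int_\Om(\chi_F-\chi_{\Om\setminus F})(g\psi+z\cdot\nabla\psi)\,dx\le\int_{\{|d|<\ell\}}\phi\,z\cdot\nabla d\,dx+C\ell^2(\sqrt\lambda+\delta^{-1}).
$$
The left-hand side is at least $2\ell\mu_F(\phi)-2\ell hq$. We compare with \eqref{tube} and use $|z-\nabla d|^2\le2(1-z\cdot\nabla d)$. This gives
$$
\lambda\int_{\{|d|<\ell\}}\phi|z-\nabla d|^2dx\le CM^2\big(hq+\sqrt h+M_1^{-1}\big).
$$
By the Cauchy--Schwarz inequality, \eqref{tube} and \eqref{L1},
$$
\lambda\int_{(E\Delta F)\cap Z_R\cap\{y\ge\delta\}}|z-\nabla d|\,dx\le\big(CM^{-1}+CM^{3/2}M_1^{-1/2}+o(1)\big)(1+q).
$$

\textbf{Step 2: inside the layer.} Lemma \ref{lem:layer} d) gives $|J(\eta_\delta X)|\le o(1)(1+q)$, and $\lambda\int\eta_\delta|X_y|dx\le C\lambda\delta^2=o(1)$. It remains to estimate $\lambda\int_A|z'|dx$, where $A=(E\Delta F)\cap Z_R\cap\{y<2\delta\}$. Let $W$ be the set of $\hat x\in\hat B_R$ such that $\chi_E(\hat x,\cdot)$ or $\chi_F(\hat x,\cdot)$ jumps in $(0,M_2h)$. Let $W_\eps=\hat B_R\cap\{|\beta|>1-\eps\}$. We split $A$ according to the position of $\hat x$.

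If $\hat x\notin W$, then $\chi_{E\Delta F}(\hat x,\cdot)$ is constant on $(0,M_2h)$. By \eqref{L1}, these points contribute at most $CM_1M_2^{-1}\sqrt{1+q}$.

By slicing and Lemma \ref{lem:layer} a), $\cH^n(W\setminus W_\eps)\le CM_2\sqrt h/\eps$. So the points over $W\setminus W_\eps$ contribute $o(1)$.

To treat $W_\eps$, let $\bar z(\hat x)=\frac1{2\delta}\int_0^{2\delta}z_y\,dy$. Testing \eqref{divz} with $\xi(\hat x)(1-y/2\delta)^+$, $\xi\in C_c^1(\R^n)$, we find
$$
\Big|\int\xi(\bar z-\beta)\,d\hat x\Big|\le2\delta\big(K\|\xi\|_{L^1}+\|\nabla\xi\|_{L^1}\big)=o(1).
$$
As $|\bar z-\beta|\le2$, the left-hand side is $o(1)$ for every fixed $\xi\in L^1(\R^n)$. We take $\xi=\beta\chi_{W_\eps}$. Since $|z'|^2\le2(1-\beta z_y)$, we obtain
$$
\frac1{2\delta}\int_{W_\eps\times(0,2\delta)}|z'|^2dx\le2\int_{W_\eps}(1-\beta^2)\,d\hat x+o(1)\le C\eps+o(1).
$$
So the points over $W_\eps$ contribute at most $CM_1\sqrt\eps+o(1)$.

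Altogether, the quantity to be estimated is at most
$$
C\big(M^{-1}+M^{3/2}M_1^{-1/2}+M_1M_2^{-1}+M_1\sqrt\eps\big)(1+q)+o(1)(1+q).
$$
We choose first $M$, then $M_1$, and finally $M_2$ and $\eps$.
\end{proof}

\begin{proposition}[\textbf{Discrete Brakke inequality}]\label{prop:brakke}
Let $0\le\phi\in C_c^2(\bOm)$ with $\p_y\phi=0$ on $\p\Om$, and let $Y\in C_c^2(\Om,\R^{n+1})$. Then
$$
\lambda\big(m_E(\phi)-m_F(\phi)\big)\le J(\nabla\phi)+\sum_{G=E,F}\int\Big(\dv_\tau(\phi Y)+\frac12\phi|Y|^2\Big)d\mu_G+o(1)(1+q).
$$
\end{proposition}

\begin{proof}
Let $F_s$ be the image of $F$ under the flow of $Y$ at time $s$. We use \eqref{ident} with $G=F_h$. Since $(\chi_G-\chi_E)(g+f)\ge0$, we get
\begin{equation}\label{comp}
\begin{aligned}
m_E(\phi)\le{}&\int(\chi_E-\chi_F)\nabla\phi\cdot z\,dx-\lambda\int_{E\Delta F}\phi|d|\,dx\\
&+\lambda\int_{F_h\Delta F}\phi|d|\,dx+\Big[m_{F_h}(\phi)-\int(\chi_{F_h}-\chi_F)\nabla\phi\cdot z\,dx\Big].
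\end{aligned}
\end{equation}
The first term is estimated in Proposition \ref{prop:transport}. Fix $\psi\in C_c^1(\Om,[0,1])$ equal to $1$ on the support of $Y$. By \eqref{L2} for $\phi\psi$, \eqref{EL} and Young's inequality,
$$
-\lambda^2\int_{E\Delta F}\phi|d|\,dx\le\int\Big(\dv_\tau(\phi Y)+\frac12\phi|Y|^2\Big)d\mu_E+C\sqrt h\,q .
$$
Next, $|d|\le s|Y|+Cs^2$ on $\Sigma_{F_s}$, and so
$$
\lambda\int_{F_h\Delta F}\phi|d|\,dx=\lambda\int_0^h\!\!\int\phi\,d\,Y\cdot\nu\,d\mu_{F_s}ds\le\frac h2\int\phi|Y|^2d\mu_F+Ch^2 .
$$
In the bracket in \eqref{comp} we first replace $z$ by a mollification $z_\eps$. Differentiating along the flow, the bracket becomes
$$
m_F(\phi)+\int_0^h\!\!\int\Big(\dv_\tau(\phi Y)+(Y\cdot\nu)\,\nabla\phi\cdot(\nu-z_\eps)\Big)d\mu_{F_s}ds .
$$
As $\eps\to0$ we have $\frac12\int\psi|\nu-z_\eps|^2d\mu_{F_s}\le\int\psi(1-z_\eps\cdot\nu)d\mu_{F_s}\to\rho_{F_s}(\psi)$, and
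$$
\rho_{F_s}(\psi)\le\cC(F_s)-\int_{F_s}g\,dx\le\rho_F(\Om)+Ch+CKh\le hq+C\sqrt h .
$$
Hence the bracket is at most $m_F(\phi)+h\int\dv_\tau(\phi Y)d\mu_F+h\,o(1)(1+q)$. Adding the four estimates completes the proof.
\end{proof}

\section{Existence of a generalized minimizing movement}\label{sec:ex}

For $t>0$ put
$$
S(t)=\int_{\R^n}\exp\Big(-\frac{\dist(\hat x,\pi(E_0))^2}{4t}\Big)d\hat x .
$$

\begin{theorem}[\textbf{Existence and H\"older continuity}]\label{thm:ex}
Assume \eqref{hyp}. Every diverging sequence has a subsequence $\{\lambda_j\}$ for which \eqref{gmm} holds, with sets $E(t)$ of finite volume and locally finite perimeter in $\R^{n+1}$. Every GMM starting from $E_0$ satisfies
\begin{equation}\label{holder1}
|E(t)\Delta E(s)|^2\le2\,\Co\,\big(\Co+S(t)\big)\,(t-s),\qquad0<s<t .
\end{equation}
If $\beta\le b$ for some $b\in[0,1)$, then each $E(t)$ has finite perimeter and
\begin{equation}\label{holder2}
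|E(t)\Delta E(s)|\le\frac{\Co}{\sqrt{2(1-b)}}\,(t-s)^{1/2},\qquad0<s<t .
\end{equation}
If $|\p E_0|=0$, both estimates hold also for $s=0$.
\end{theorem}

\begin{remark}
For $n=1$ and $b=0$, equality holds in \eqref{holder2} for a disc which does not touch $\p\Om$ and shrinks to a point. Some condition on $\p E_0$ is needed at $s=0$: if $E_0$ is a compact nowhere dense set of positive volume, then $E_\lambda(1)=\emptyset$.
\end{remark}

We prove existence now. The estimates are proved at the end of Section \ref{sec:weak}.

\begin{proof}[Proof of existence]
Let $\tilde E_\lambda(t)=E_\lambda(\max\{1,[\lambda t]\})$. Let $q_\lambda(t)$ be the number $q$ of the step $k=[\lambda t]$, and let $q_\lambda(t)=0$ if $k\le1$ or $E_\lambda(k-1)=\emptyset$. Telescoping gives
\begin{equation}\label{sumq}
\int_0^{+\infty}q_\lambda(t)\,dt\le\Co .
\end{equation}
We sum \eqref{L1} over the steps and use the Cauchy--Schwarz inequality. For $0\le s<t$ this gives
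$$
|(\tilde E_\lambda(t)\Delta\tilde E_\lambda(s))\cap Z_R|\le C(t-s+h)^{1/2}(t-s+h+\Co)^{1/2}.
$$
By \eqref{basic} and Proposition \ref{prop:tail}, the sets $\tilde E_\lambda(t)$, $t\le T$, form a precompact family in $L^1(\Om)$. By a diagonal argument, a subsequence converges for all $t\ge0$ to an $L^1(\Om)$-continuous curve $\tilde E$. We put $E(0)=E_0$ and $E(t)=\tilde E(t)$ for $t>0$. The perimeter bounds follow from \eqref{basic}. If $|\p E_0|=0$, then $\tilde E(0)=E_0$ by Proposition \ref{prop:min}.
\end{proof}

\section{GMM as a weak solution}\label{sec:weak}

Perimeter may be lost in the limit. For this reason the interface is described by a measure $\mu_t\ge\mu_{E(t)}$, as in \cite{ST,DS}. A second measure $\sigma_t$ records the part of the interface which has collapsed onto $\p\Om$.

\begin{theorem}[\textbf{GMM is a weak solution}]\label{thm:weak}
Assume \eqref{hyp}, and let $E(\cdot)$ be a GMM obtained along $\{\lambda_j\}$. Up to a subsequence, for every $t\ge0$ the measures $m_{\tilde E_{\lambda_j}(t)}$ converge locally weakly$^*$ on $\bOm$ to a signed measure $m_t$. For $t>0$ the measure $\mu_t=m_t\res\Om$ satisfies $\mu_t\ge\mu_{E(t)}$. For a.e. $t$ it is the weight of an integral varifold in $\Om$ with mean curvature vector $H$, and $\int_0^{+\infty}\!\int|H|^2d\mu_tdt<+\infty$. Moreover:
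\begin{itemize}
\item[(i)] For $0\le t_1<t_2$ and $0\le\phi\in C_c^1(\bOm\times[0,+\infty))$,
\begin{equation}\label{brakke}
m_t(\phi(\cdot,t))\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\Big(m_t(\p_t\phi)+\int(\nabla\phi\cdot H-\phi|H|^2)\,d\mu_t\Big)dt .
\end{equation}
\item[(ii)] For $0<t_1<t_2$ and $\phi\in C_c^1(\bOm\times[0,+\infty))$,
\begin{equation}\label{motion}
\int_{E(t)}\phi(\cdot,t)\,dx\,\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\Big(\int_{E(t)}\p_t\phi\,dx+\int\phi\,H\cdot\nu\,d\mu_{E(t)}\Big)dt .
\end{equation}
\item[(iii)] For a.e. $t$ there are a Radon measure $\sigma_t\ge0$ on $\p\Om$ and a function $\omega_t:\p\Om\to[0,1]$ with
$$
m_t=\mu_t+\sigma_t-\beta\omega_t\,\cH^n\res\p\Om,\qquad|\omega_t-\chi_{\Tr(E(t))}|\,\cH^n\res\p\Om\le\sigma_t .
$$
If $U\subset\R^n$ is bounded and open and $\sup_U|\beta|<1$, then $\omega_t$ is a characteristic function in $U$, and $|D\omega_t|(U)$ is bounded by a function in $L^2_{\rm loc}([0,+\infty))$. For admissible $X$,
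\begin{equation}\label{young}
\int(\dv_\tau X+H\cdot X)\,d\mu_t+\int_{\p\Om}\dv'X'\,d\sigma_t=-\langle D\omega_t,\beta X'\rangle
\end{equation}
in each of two cases. The first is $\beta\in W^{1,1}_{\rm loc}(\R^n)$, where the right-hand side means $\int\omega_t\dv'(\beta X')d\hat x$. The second is that $\beta$ is continuous and $|\beta|<1$ on the support of $X|_{\p\Om}$.
\end{itemize}
If $|\p E_0|=0$, then $m_0=m_{E_0}$ and \eqref{motion} holds also for $t_1=0$.
\end{theorem}

\begin{remark}
Suppose, as in \cite[Theorem 8.6]{BK}, that for a.e. $t$ the measures $\mu_{E_{\lambda_j}([\lambda_jt])}$ converge weakly$^*$ in $\R^{n+1}$ to $\mu_{E(t)}$. Then $\mu_t=\mu_{E(t)}$, $\sigma_t=0$ and $\omega_t=\chi_{\Tr(E(t))}$. So \eqref{motion} and \eqref{young} give the distributional formulation of \cite{BK}, for every $n$ and with no hypothesis on the wetted regions.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
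Let $\mu^j_t$, $m^j_t$ be the measures associated with $\tilde E_{\lambda_j}(t)$, and let $q_j=q_{\lambda_j}$. Let $J^j_t$ be the functional $J$ of the step $[\lambda_jt]$, or zero when it is not defined.

\textbf{Step 1: compactness.} For $\phi\in C_c^1(\bOm)$, by \eqref{ident}, \eqref{diss} and \eqref{L1}, each step changes $m^j_t(\phi)$ by at most $Ch(1+q)$. So $t\mapsto m^j_t(\phi)$ has locally bounded variation, uniformly in $j$. Also $|m^j_t|(Z_R)\le C$. Helly's theorem and a diagonal argument give the measures $m_t$, and $\mu_t\ge\mu_{E(t)}$ by lower semicontinuity. Suppose that $|\p E_0|=0$. Then $E_{\lambda_j}(1)\to E_0$ within a bounded set. Hence $m_0\ge m_{E_0}$ by lower semicontinuity, and $m_0(\bOm)\le\Co$; thus $m_0=m_{E_0}$.

By \eqref{sumq} and Fatou's lemma, $q_*(t)=\liminf_jq_j(t)$ is integrable. Fix $t>0$ and any subsequence along which $q_j(t)$ is bounded. By \eqref{EL}, \eqref{L2} and \eqref{diss}, the mean curvatures of $\mu^j_t$ are bounded in $L^2$ on compact subsets of $\Om$. By Allard's compactness theorem for integral varifolds \cite{Al}, the associated varifolds converge in $\Om$ to an integral varifold. This varifold is determined by its weight $\mu_t$, and \eqref{L2} gives $\int|H|^2d\mu_t\le2q_*(t)$. Along the same subsequence,
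\begin{equation}\label{conv}
\int\dv_\tau Y\,d\mu^j_t\to-\int H\cdot Y\,d\mu_t,\qquad J^j_t(X)\to\int H\cdot X\,d\mu_t
\end{equation}
for $Y\in C_c^1(\Om,\R^{n+1})$ and admissible $X$. For the second limit, apply \eqref{EL} to $(1-\eta_\delta)X$ and Lemma \ref{lem:layer} d) to $\eta_\delta X$, and then let $\delta\to0$.

The set $\{q_j>M\}$ has measure at most $\Co/M$, and the left-hand sides in \eqref{conv} are bounded in $L^2_{\rm loc}(dt)$ by \eqref{L1}. Hence \eqref{conv} holds along the whole sequence in $L^1_{\rm loc}([0,+\infty))$, also for smooth time-dependent fields. By the Riesz theorem in $L^2(\mu_t\,dt)$, we may take $H$ jointly measurable.

\textbf{Step 2: proof of (i).} Let first $\phi$ be smooth with $\p_y\phi=0$ on $\p\Om$, and let $Y\in C_c^\infty(\Om\times\R,\R^{n+1})$. We apply Proposition \ref{prop:brakke} to $\phi(\cdot,kh)$ and $Y(\cdot,kh)$, multiply by $h$ and sum over $k$. The errors tend to zero by \eqref{sumq}. By Step 1 we obtain \eqref{brakke} with $\phi(|Y|^2-2H\cdot Y)$ in place of $-\phi|H|^2$. Now let $Y\to H$ in $L^2(\mu_t\,dt)$.

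For a general smooth $\phi$, apply this to $\phi_\delta(x,t)=\phi\big(\hat x,\int_0^y(1-\eta_\delta),t\big)$. As $\delta\to0$, the functions $\phi_\delta$ and $\p_t\phi_\delta$ converge uniformly to $\phi$ and $\p_t\phi$, and $\nabla\phi_\delta\to\nabla\phi$ boundedly and pointwise in $\Om$. This gives \eqref{brakke} for smooth $\phi$, and by approximation for $\phi\in C^1_c$.

\textbf{Step 3: proof of (ii).} We use a tangency argument from \cite{MR,ST,Ta2}. In $\Om\times(0,+\infty)$ let $\chi(x,t)=\chi_{E(t)}(x)$ and $\mu=\mu_t\,dt$. Let $\phi$ be a test function with $|\phi|\le1$. By Lemma \ref{lem:tube}, at each step $\lambda\int_{E\Delta F}|\phi|\le q/M+2M\mu_F(|\phi|)+o(1)$. Summation by parts gives
$$
|\p_t\chi|(A)\le\Co/M+2M\mu(A)
$$
for open, and hence for Borel, sets $A$. As $M$ is arbitrary, $|\p_t\chi|\ll\mu$. Also $\nabla\chi=-\nu\,\mu_{E(t)}dt$. So $\{\chi=1\}$ has locally finite perimeter in space-time, and $|D\chi|\ll\mu$. Write $\mu=\vartheta|D\chi|+\mu^s$ with $\mu^s\perp|D\chi|$; then $\vartheta>0$ holds $|D\chi|$-a.e.

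By (i), the space-time divergence of $(H,1)\mu$ has a sign, so it is a Radon measure. At $|D\chi|$-a.e. point this measure has finite $(n+1)$-dimensional density. At $|D\chi|$-a.e. point, moreover, the blow-ups of $(H,1)\mu$ converge to the constant vector $\vartheta\,(H,1)$ times $\cH^{n+1}$ on the tangent hyperplane of the reduced boundary. This limit is then divergence free, so $(H,1)$ is tangent to the hyperplane. Therefore $\p_t\chi=-H\cdot\nabla\chi$. Using the continuity of $E(\cdot)$ we get \eqref{motion} for $(1-\eta_\delta)\phi$, and we let $\delta\to0$.

\textbf{Step 4: proof of (iii).} Fix $t>0$ with $q_*(t)<+\infty$, and let $G_j=\tilde E_{\lambda_j}(t)$. Choose a subsequence such that $q_j(t)\to q_*(t)$, $\mu^j_t\rightharpoonup\mu_t+\sigma_t$ on $\bOm$, and $\chi_{\Tr(G_j)}\rightharpoonup\omega_t$ weakly$^*$ in $L^\infty$. This gives the formula for $m_t$. For $\psi\in C_c(\R^n)$ we have
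$$
\int_{\Tr(G_j)}\psi\,d\hat x+\int_{G_j}\psi\eta_\delta'\,dx=\int\psi\eta_\delta\nu_y\,d\mu^j_t .
$$
Letting $j\to+\infty$ and then $\delta\to0$ gives $|\int\psi(\omega_t-\chi_{\Tr(E(t))})d\hat x|\le\sigma_t(|\psi|)$. By Lemma \ref{lem:layer} b), the traces converge in $L^1_{\rm loc}(U)$, and $|D\omega_t|(U)\le C_U\sqrt{1+q_*(t)}$.

In both cases considered in (iii), the wetting energy of $G_j$ is differentiable along the flow of $X$. In the second case this uses Lemma \ref{lem:layer} b). By minimality and the second equality in \eqref{EL},
$$
\int\dv_\tau X\,d\mu^j_t+J^j_t(X)=-\langle D\chi_{\Tr(G_j)},\beta X'\rangle+O(q_j(t)/\lambda_j).
$$
The right-hand side converges to that of \eqref{young}, and $J^j_t(X)$ converges by \eqref{conv}. In the first integral, the part with weight $1-\eta_\delta$ converges by Step 1. In the part with weight $\eta_\delta$ we use $|\dv_\tau X-\dv'X'|\le C|\nu'|$ and Lemma \ref{lem:layer} c). Letting $\delta\to0$ we obtain \eqref{young}.
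\end{proof}

\begin{proof}[Proof of \eqref{holder1} and \eqref{holder2}]
By \eqref{motion},
\begin{equation}\label{vol}
|E(t)\Delta E(s)|\le\int_s^t\!\!\int|H|\,d\mu_\tau\,d\tau .
\end{equation}
Let $\hat m_t$ be the image of $m_t$ under $\pi$. By \eqref{basic} it is a nonnegative measure of mass at most $\Co$. For a.e. $t$, the three inequalities in \eqref{basic} pass to the limit, with $\hat m_t,\mu_t$ in place of $m_G,\mu_G$. The mean curvature of an integral varifold is normal almost everywhere \cite[Chapter 5]{Br}. Hence $|\nabla\phi\cdot H|\le|\nabla\phi||\nu'||H|$ if $\phi$ does not depend on $y$. As $|\nu'||H|$ is $\mu_t\,dt$-integrable over bounded time intervals, a cutoff argument extends \eqref{brakke} to all $\phi=\phi(\hat x,t)\ge0$ which are bounded in $C^1$.

The choice $\phi=1$ gives $\hat m_t(\R^n)\le a(t):=\Co-\int_0^t\!\int|H|^2d\mu_\tau d\tau$. If $\beta\le b$, then $\mu_t(\Om)\le a(t)/(1-b)$. By \eqref{vol},
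$$
|E(t)\Delta E(s)|^2\le(t-s)\int_s^t\frac{-a\,a'}{1-b}\,d\tau\le\frac{\Co^2\,(t-s)}{2(1-b)} .
$$

For \eqref{holder1} we use Gaffney's weights \cite{Ga}. Let $r$ be smooth and bounded on $\R^n$, with $|\nabla r|\le1$ and $0\le r\le r_0:=\dist(\cdot,\pi(E_0))$. The function $\phi=\exp(r^2/4(t+\eps))$ satisfies $\p_t\phi+|\nabla\phi|^2/\phi\le0$. It equals $1$ on the support of $\hat m_0$, by Proposition \ref{prop:min}. Moreover,
$$
\int\nabla\phi\cdot H\,d\mu_t\le\frac12\int\phi|H|^2d\mu_t+\frac12\int\frac{|\nabla\phi|^2}\phi|\nu'|^2d\mu_t\le\frac12\int\phi|H|^2d\mu_t+\hat m_t\Big(\frac{|\nabla\phi|^2}\phi\Big).
$$
So \eqref{brakke} gives $\int\!\!\int\phi|H|^2d\mu_tdt\le2\Co$. Letting $r\to r_0$ and $\eps\to0$, we get
$$
\int_0^{+\infty}\!\!\int\exp(r_0^2/4\tau)\,|H|^2\,d\mu_\tau\,d\tau\le2\Co .
$$
On the other hand, \eqref{basic} gives $\int\exp(-r_0^2/4\tau)\,d\mu_\tau\le\Co+S(t)$ for a.e. $\tau\le t$. Now \eqref{holder1} follows from \eqref{vol} and the Cauchy--Schwarz inequality. If $|\p E_0|=0$, we let $s\to0$ in both estimates.
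\end{proof}

\section{Comparison principles and the extreme angles}\label{sec:comp}

Fix a GMM obtained along $\{\lambda_j\}$. Let $\cK\subset\bOm\times[0,+\infty)$ be the set of all cluster points of sequences $(x_j,k_j/\lambda_j)$ with $x_j\in\overline{E_{\lambda_j}(k_j)}$. Define $\cK'$ in the same way from the complements $\Om\setminus E_{\lambda_j}(k_j)$. Both sets are closed. Up to null sets, their slices at time $t$ contain $E(t)$ and $\Om\setminus E(t)$ respectively.

The next lemma is a consistency property in the sense of \cite{BS}. For related results with nondegenerate angles see \cite{EG,EJ}.

\begin{lemma}[\textbf{Touching}]\label{lem:touch}
Let $(x_0,t_0)\in\cK$.
\begin{itemize}
\item[a)] Suppose that $t_0>0$ or $x_0\notin\overline{E_0}$. Let $\Phi$ be smooth, with $\nabla\Phi\ne0$ and $N=\nabla\Phi/|\nabla\Phi|$, and let its restriction to $\cK\cap\{t\le t_0\}$ have a local maximum at $(x_0,t_0)$. If $x_0\in\p\Om$, suppose also that $\beta\le b$ near $x_0$ for some $b<N_y(x_0,t_0)$. Then $\p_t\Phi\ge|\nabla\Phi|\dv N$ at $(x_0,t_0)$.
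\item[b)] Suppose that $x_0\in\Om$, or that $\beta\le b<1$ near $x_0$. If $t_0=0$, then $x_0\in\overline{E_0}$. If $t_0>0$, then $(x_0,t_0)$ is a limit of points of $\cK\cap\{t<t_0\}$.
\end{itemize}
The same holds with $\cK'$, $-\beta$, $\Om\setminus E_0$ in place of $\cK$, $\beta$, $E_0$.
\end{lemma}

\begin{proof}
a) Let $V$ and $N_0$ be the values of $-\p_t\Phi/|\nabla\Phi|$ and $N$ at $(x_0,t_0)$. Suppose that $V+\dv N(x_0,t_0)=2c>0$. Subtracting $|x-x_0|^4+(t-t_0)^2$, we make the maximum strict. Along a subsequence, take points $(x_j,k_jh)\to(x_0,t_0)$ as in the definition of $\cK$, where $h=1/\lambda_j$. Put
$$
\Phi_h=\Phi+h^{1/4}(y+h)^{3/2},\qquad N_h=\nabla\Phi_h/|\nabla\Phi_h| .
$$
Let $m$ be the maximum of $\Phi_h(x,kh)$ over all $k\le k_j$ and $x\in\overline{E_{\lambda_j}(k)}$ such that $(x,kh)$ lies in a small closed neighborhood of $(x_0,t_0)$. Maximum points converge to $(x_0,t_0)$, so the maximum is attained at a step $k\ge1$. Let $E=E_{\lambda_j}(k)$ and $F=E_{\lambda_j}(k-1)$. Let $A$ be the part of $E\cap\{\Phi_h(\cdot,kh)>m-h^2\}$ in the neighborhood. It has positive volume and shrinks to $x_0$.

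We claim that $\lambda_jd+\dv N_h>0$ on $A$ for large $j$. On $A$ we have
\begin{equation}\label{divN}
\dv N_h=\dv N(x_0,t_0)+o(1)+\frac{3h^{1/4}|N_h'|^2}{4(y+h)^{1/2}|\nabla\Phi_h|}.
\end{equation}
Let $x\in A$, and let $\tilde x\in\Om$ satisfy $|\tilde x-x|\le Ch$ and $N_0\cdot(\tilde x-x)\ge(c-V)h$. By Taylor's formula $\Phi_h(\tilde x,(k-1)h)>m$, and so $\tilde x\notin\overline F$. If $V>c$, this applies to the ball of radius $(V-c)h$ about $x$. If $V\le c$, it applies to $\tilde x=x+(c-V)hN_0$, provided this point is in $\Om$. In both cases $\lambda_jd(x)\ge V-c$, and the claim follows from \eqref{divN}. In the remaining case $y\le Ch$, $x_0\in\p\Om$ and $-1\le b<(N_0)_y<0$, so $N_0'\ne0$. Choosing $\tilde x-x$ horizontal we get $\lambda_jd(x)\ge-C$, while \eqref{divN} gives $\dv N_h\ge h^{-1/4}/C$. The claim is proved.

Since $(N_h)_y>\beta$ on $\Tr(A)$, Lemma \ref{lem:cut} shows that $E\setminus A$ is a strictly better competitor than $E$. This is a contradiction.

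b) Suppose that the conclusion fails, and let first $x_0\in\Om$. Then some ball $B_{2r}(x_0)\subset\Om$ misses $E_{\lambda_j}([\lambda_jt_1])$ for large $j$, where $t_1=0$ if $t_0=0$, and otherwise $t_1<t_0$ is as close to $t_0$ as we wish. By \eqref{ballbar}, the ball $B_r(x_0)$ is missed during the next $[r^2\lambda_j/(n+1)]$ steps. This contradicts $(x_0,t_0)\in\cK$. Now let $x_0\in\p\Om$. By the interior case, near $(x_0,t_0)$ the set $\cK\cap\{t\le t_0\}$ lies in $\{y=0,\ t=t_0\}$. Then $\Phi=y-t$ contradicts a).

The last assertion holds because, for bounded variations, passing to the complement changes $(\beta,d)$ into $(-\beta,-d)$.
\end{proof}

For a function $v(\hat x,t)$ let
$$
\cL v=\p_tv-\sqrt{1+|\nabla v|^2}\,\dv\frac{\nabla v}{\sqrt{1+|\nabla v|^2}},\qquad c_v=\frac1{\sqrt{1+|\nabla v|^2}} .
$$
A point $(\hat x,t)$ of a compact set $\mathcal D\subset\R^n\times[0,+\infty)$ is \emph{inner} if $\mathcal D$ contains $(\hat x+\hat B_r)\times(t-r,t]$ for some $r>0$.

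\begin{lemma}[\textbf{Comparison with graphs}]\label{lem:comp}
Let $v$ be continuous on $\mathcal D$, and smooth near the inner points where $v\ge0$.
\begin{itemize}
\item[a)] Suppose that $y<v$ on $\cK$ over the points of $\mathcal D$ which are not inner, and that $\cL v>0$ at the inner points where $v\ge0$. Near each inner point where $v\le0$, suppose that $\beta\le b$ for some $b<1$, with $b<c_v$ if $v=0$. Then $y<v$ on $\cK$ over all of $\mathcal D$.
\item[b)] Suppose that $y>v$ on $\cK'$ over the points of $\mathcal D$ which are not inner, that $\cL v<0$ at the inner points where $v\ge0$, and that $\beta\ge0$ on $\mathcal D$. Near each inner point where $v=0$ and $(\hat x,0,t)\in\cK'$, suppose that $\beta\ge b$ for some $b>c_v$. Then $y>v$ on $\cK'$ over all of $\mathcal D$.
\end{itemize}
In a), $v$ may also be locally the minimum of finitely many such functions.
\end{lemma}

\begin{proof}
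a) Let $t_0$ be the first time at which $\cK$ contains a point over $\mathcal D$ with $y\ge v$. All such points lie over inner points, and they satisfy $y=v$ by Lemma \ref{lem:touch} b). So Lemma \ref{lem:touch} a) applies to $\Phi=y-v$, and gives $\cL v\le0$, a contradiction. For a minimum, we use a function which attains it at the point. Part b) is proved in the same way, with $\Phi=v-y$.
\end{proof}

\begin{proposition}[\textbf{Instantaneous spreading}]\label{prop:spread}
Let $\beta=1$ on a connected open set $O\subset\R^n$, and let $E_0$ contain a half-ball centered at a point of $O$. Then $(\hat x,0,t)\notin\cK'$ for all $\hat x\in O$ and $t>0$. In particular, if $O=\R^n$, then for all $t>0$ every GMM is unbounded and satisfies $\Tr(E(t))=\R^n$ and $P(E(t),\Om)=+\infty$.
\end{proposition}

\begin{proof}
Let $\gamma:[0,t_0]\to O$ be a smooth path from the center of the half-ball to a given point. For a small $r>0$, on $\mathcal D=\{|\hat x-\gamma(t)|\le2r\}$ consider
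$$
v=\eps\exp(-M_1t)\big(\exp(Mw)-1\big),\qquad w=r^2-|\hat x-\gamma(t)|^2 .
$$
For $M$ large, $\p_tv-\Delta v<0$ where $r/2\le|\hat x-\gamma|\le r$. For $M_1$ large, this holds on all of $\{v\ge0\}$. For $\eps$ small, $\cL v<0$ on $\{v\ge0\}$, and the closed subgraph of $v(\cdot,0)$ misses $\cK'$ by Lemma \ref{lem:touch} b). On $\{v=0\}$ we have $c_v<1=\beta$. So Lemma \ref{lem:comp} b) gives $(\gamma(t_0),0,t_0)\notin\cK'$. The last assertion follows from \eqref{trace}.
\end{proof}

\begin{remark}
The same proof, applied to the complement, shows that for $\beta\equiv-1$ every GMM leaves the substrate at once: $\Tr(E(t))=\emptyset$ for all $t>0$.
\end{remark}

\section{The initial perimeter does not control the H\"older constant}\label{sec:counter}

\begin{theorem}[\textbf{No universal constant}]\label{thm:counter}
Let $n\ge2$ and $\Theta>0$. There are $E_0$ and $\beta$ satisfying \eqref{hyp}, with $|\p E_0|=0$ and $0\le\beta\le1$, and times $0<t_1<t_2<t_1+1$, such that every GMM starting from $E_0$ satisfies
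$$
|E(t_2)\Delta E(t_1)|>\Theta\,P(E_0)\,(t_2-t_1)^{1/2}.
$$
\end{theorem}

In the example a droplet spreads into a wide thin film. Under the film lies a network of narrow channels, of bounded total area, on which $\beta=0$. A thin ring separates the network from a dry disc. At a late time the contact set crosses the ring. The channels then dry up very quickly, and the film disappears.

\begin{proof}
We write $r=|\hat x|$. Below, $c$ and $C$ are independent of the large parameter $T$.

\textbf{Step 1: a smooth flow.} Take the radial solution of the minimal surface equation in $\{r\ge1\}$ which vanishes at $r=1$ with small slope $\alpha>0$. Let $u_0$ be its product with a radial cutoff, equal to $1$ near $r=1$ and to $0$ for $r\ge2$. Let $u$ solve $\cL u=0$ in $\{r>1\}$, that is,
$$
\p_tu=\Delta u+(\arctan u_r-u_r)_r,\qquad u|_{r=1}=0,\qquad u|_{t=0}=u_0 .
$$
By the classical theory \cite{LSU} and the maximum principle, $u$ exists and is smooth on $\{r\ge1,\ t\ge0\}$, and it decays exponentially in $r$. It is positive for $r>1$, $t>0$, and $|u|+|u_r|\le C\alpha\le\frac18$. By Hopf's lemma, $p(t):=u_r(1,t)>0$.

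For $\alpha$ small and $m\ge2$, integration by parts gives $\frac d{dt}\int u^m\le-\frac12m(m-1)\int u^{m-2}u_r^2$. Hence $\int\!\!\int u_r^2\le C\alpha^2$, and Nash's iteration \cite{FS} gives
\begin{equation}\label{nash}
\|u(t)\|_\infty\le Ct^{-n/2}\sup_{t/2\le s\le t}\|u(s)\|_{L^1}.
\end{equation}
For radial $\psi$ with $\psi(1)=0$ and bounded derivative, $\frac d{dt}\int u\psi=\int u\Delta\psi+O(\alpha\int u_r^2)$. Take $\psi=\log r$ if $n=2$, and $\psi=1-r^{2-n}$ if $n\ge3$. Then $\int u(t)\psi=\int u_0\psi+O(\alpha^3)$, and we fix $\alpha$ so small that $c\le\int u(t)\psi\le C$ for all $t$. In particular $\|u(t)\|_{L^1}\le C$. If $n=2$, splitting the integral at $r=t^{1/4}$ and using \eqref{nash}, we improve this to $C/\log t$.

Put $\Gamma(t)=\log t$ if $n=2$, and $\Gamma(t)=1$ if $n\ge3$. For large $t$,
\begin{equation}\label{uest}
\|u(t)\|_\infty\le\frac C{\Gamma(t)\,t^{n/2}},\qquad\int r\,u(t)\,d\hat x\le\frac{C\sqrt t}{\Gamma(t)},\qquad\int u(t)\,d\hat x\ge\frac{c_0}{\Gamma(t)} .
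\end{equation}
The first bound follows from \eqref{nash}. The second follows with $\psi=r-1$, since $\int u/r\le C/(\Gamma(t)\sqrt t)$. The third follows from $\int u\psi\ge c$, using $\log r\le\log t+r/t$ when $n=2$. By the boundary estimates for parabolic equations, $p(t)\to0$ as $t\to+\infty$.

\textbf{Step 2: the data.} There are arbitrarily large $T$ such that $p>p(T)$ on $[0,T)$. For such a $T$ put
$$
L=\sqrt T,\quad\Gamma=\Gamma(T),\quad\tau=(\log T)^{-5/2},\quad t_1=T-\tau,\quad t_2=T+3\tau,\quad U=\frac C{\Gamma L^n},
$$
where $C$ is such that $u\le U/2$ for $t\in[T,t_2]$. By \eqref{uest} there is $\Lambda$, independent of $T$, with $\int_{\{r>\Lambda L\}}u(t_2)\le c_0/(4\Gamma)$. Let $\eps\in(0,1)$ be a constant independent of $T$, fixed in Step 6, and let $D=\Lambda L/\sqrt\eps$. Choose $p_1$ and $Q$ with $p(T)<p_1<Q<\min_{[0,t_1]}p$.

For $0<a<R$ define a concave increasing function $w_R$ on $[a,R]$ by
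$$
w_R(a)=0,\qquad\frac{w_R'}{\sqrt{1+w_R'^2}}=\frac12\Big(\frac a\varrho\Big)^{n-1}\Big(1-\frac\varrho R\Big).
$$
Extend it as a constant for $\varrho\ge R$, and smoothly with negative values for $\varrho<a$. We regard it as a radial function on $\R^n$. A direct computation and concavity give, for constant $\vartheta\in(0,1]$,
\begin{equation}\label{hole}
\cL(\vartheta w_R)\ge\frac\vartheta{2R}\Big(\frac a\varrho\Big)^{n-1}\sqrt{1+w_R'^2}\ge\frac{\vartheta w_R'}R\qquad\text{for }a\le\varrho<R .
\end{equation}
Put $R_1=aL^{1/4}$, $\ell=aL^{n/(n-1)}$ and $R_2=\sqrt n\,\ell$. The maxima of $w_{R_1}$ and $w_{R_2}$ are comparable to $a\Gamma$. We choose $a=CU/\Gamma$ so that $U\le\max w_{R_1}\le\max w_{R_2}\le CU$. As $T\to+\infty$,
\begin{equation}\label{scales}
LR_1/\tau\to0,\qquad\Gamma\tau/\ell\to+\infty,\qquad\Gamma\sqrt\tau\to0 .
\end{equation}

Finally we choose $\delta>0$ small depending on all the previous parameters, and then $\eps_0>0$ small depending also on $\delta$. Consider the edges of the lattice $\ell\Z^n$ contained in $[-2D,2D]^n$. Let $\cN$ be the set of points with $r\ge1+\delta$ which satisfy $r\le2$ or lie within distance $2a$ of these edges. Then $\cH^n(\cN)\le C+CL^n(a/\ell)^{n-1}\le C$. Let $\cN^+\supset\cN$ be a smooth bounded open subset of $\{r>1\}$ of measure at most $C$. Define
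$$
\beta=\begin{cases}0&\text{on }\{r\le1\}\cup\cN,\\(1+Q^2)^{-1/2}&\text{on }\{1<r<1+\delta\},\\1&\text{elsewhere},\end{cases}\qquad
E_0=\{r>1,\ 0<y<u_0\}\cup\big(\cN^+\times(0,\eps_0)\big).
$$
For $\eps_0$ small, $P(E_0)\le C$. Fix any GMM starting from $E_0$.

\textbf{Step 3: the film is intact at time $t_1$.} Every component of the open set $\{\beta=1\}$ meets $\cN^+$. By Proposition \ref{prop:spread}, $\cK'$ has no point with $y=0$ and $t>0$ over this set. By Lemma \ref{lem:touch} b), it has no point with $y=0$ and $t=0$ over $\cN$. Let $t_*\in(0,t_1]$ be the supremum of the times $t\le t_1$ up to which $\cK'$ has no point with $y=0$ over $\cN$.

We apply Lemma \ref{lem:comp} b) to $v=u-\eps'(1+t)$ on $\{1\le r\le R\}\times[0,t']$, where $\eps'>0$, $t'<t_*$, and $R$ is large. The angle condition has to be checked only in the ring $1<r<1+\delta$. There $u_r>Q$ for $t\le t_1$ if $\delta$ is small, so $\beta>c_v$. Letting $\eps'\to0$, we find $y\ge u$ on $\cK'$ for $r\ge1$ and $t<t_*$. By Lemma \ref{lem:touch} b), this holds also for $t=t_*$. Since $u(\cdot,t_*)>0$ on $\cN$ and $\cK'$ is closed, it follows that $t_*=t_1$. Thus $E(t_1)$ contains the subgraph of $u(t_1)$, and
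\begin{equation}\label{before}
|E(t_1)|\ge c_0/\Gamma .
\end{equation}

\textbf{Step 4: the contact set crosses the ring.} Extend $u$ smoothly to $\R^n\times[0,t_2]$, with $u<0$ for $r<1$. As $p>0$, there is $M$ with $|\cL u|\le M|u|$ for $r\le1$. We apply Lemma \ref{lem:comp} a) to $u+2\eps_0\exp((M+1)t)$ on a large ball. This function is nonpositive only in $\{r<1\}$, where $\beta=0$. The initial and lateral conditions hold by Lemma \ref{lem:touch} b) and Proposition \ref{prop:tail}. Hence
\begin{equation}\label{upper}
y\le u+\eps_1\qquad\text{on }\cK\cap\{t\le t_2\},
\end{equation}
where $\eps_1\to0$ as $\eps_0\to0$. In particular, $y<U$ on $\cK$ for $t\in[T,t_2]$.

For $s\in(0,\frac12]$ let $f_s(\xi)=s\xi-2n\xi^2$. If $r_0(t)\ge\frac12$ and $r_0'=1$, then $v=f_s(r-r_0(t))$ satisfies $\cL v>0$ on $\{v\ge0\}$. Since $p(T)<p_1$, there is $r_1>0$, independent of $\delta$, such that $f_{p_1}$ is increasing on $[0,2r_1]$ and
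$$
u<f_{p_1}(r-1)\qquad\text{for }1<r\le1+r_1,\quad T\le t\le T+r_1 .
$$
We apply Lemma \ref{lem:comp} a) to $f_{p_1}(r-1+\delta-(t-T))$ on $\{r\le1+r_1\}\times[T,T+3\delta]$. The initial and lateral conditions follow from \eqref{upper}, for $\delta$ and then $\eps_1$ small. The angle condition holds because $p_1<Q$. Using \eqref{upper} for $r\ge1+r_1$, we conclude that $y\le(r-1-2\delta)/4$ on $\cK$ at time $T+3\delta$.

Next we apply the lemma to $f_{1/2}(\xi)$, with $\xi=r-1-\frac32\delta-(t-T-3\delta)$, on the set where $\xi\le1/(8n)$ and $T+3\delta\le t\le t_2$. Here $f_{1/2}(\xi)\ge\xi/4$ for $\xi\ge0$, the lateral value $1/(32n)$ exceeds $U$, and $\beta=0$ near the zero set. It follows that
\begin{equation}\label{dry}
\cK\text{ has no point over }\{r\le1+\tau/2\}\times[T+\tau,t_2].
\end{equation}

\textbf{Step 5: the channels dry up.} Let $P\in\ell\Z^n\cap[-2D,2D]^n$. We claim that
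\begin{equation}\label{holes}
y<w_{R_1}(|\hat x-P|)\qquad\text{on }\cK\text{ for }t\in[T+2\tau,t_2].
\end{equation}
This is clear where $|\hat x-P|\ge R_1$. If $|P|\le1+\tau/4$, it follows from \eqref{dry}, as $R_1<\tau/4$. Otherwise there is a path along the edges, of length at most $2nD$, from a point with $r=1+\tau/4$ to $P$, on which $r$ increases. Let $\gamma(t)$ run smoothly through this path during $[T+\tau,T+2\tau]$, and then stay at $P$. By \eqref{scales} we can have $|\gamma'|<1/R_1$.

Let $v=w_{R_1}(|\hat x-\gamma(t)|)$ on $\{|\hat x-\gamma(t)|\le R_1\}$. By \eqref{hole}, $\cL v>0$ at the inner points where $v\ge0$. The set $\{v\le0\}$ lies in the interior of $\cN$. The lateral values are at least $U$, and the initial condition is void by \eqref{dry}. So Lemma \ref{lem:comp} a) gives \eqref{holes}.

\textbf{Step 6: the film disappears.} Let $\varrho=\dist(\hat x,\ell\Z^n)$, so that $\varrho\le R_2/2$. On $\{r\le D,\ \varrho\ge a\}\times[T+2\tau,t_2]$ consider the positive function
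$$
v=\vartheta(t)\,w_{R_2}(\varrho)+U\big(\eps+r^2/D^2\big),\qquad\vartheta(t)=\eps^{(t-T-2\tau)/\tau}.
$$
Locally it is a minimum of smooth functions, one for each nearby lattice point. The initial and lateral conditions follow from \eqref{holes}, $w_{R_1}\le w_{R_2}$ and $y<U$. We have $|\vartheta'w_{R_2}|\le CU/\tau$ and $|D^2w_{R_2}|\le Ca^{-1}(a/\varrho)^{n-1}$. The second summand of $v$ has gradient at most $CU/L$ and Hessian at most $CU/L^2$. So \eqref{hole} gives, for large $T$,
$$
\cL v\ge\Big(\frac c\ell-\frac{C\Gamma}L\Big)\Big(\frac a\varrho\Big)^{n-1}-\frac{CU}\tau\ge\frac{cU\Gamma}\ell-\frac{CU}\tau>0 .
$$
Here we used $(a/\ell)^{n-1}=L^{-n}$ and \eqref{scales}. By Lemma \ref{lem:comp} a) and \eqref{holes}, at time $t_2$ the set $\cK$ has height at most $C_1\eps U$ over $\{r\le\Lambda L\}$, where $C_1$ is independent of $\eps$ and $T$. We fix $\eps$ so small that this part of $E(t_2)$ has volume at most $c_0/(4\Gamma)$. By \eqref{upper}, Proposition \ref{prop:tail} and the choice of $\Lambda$, the remaining part has volume at most $c_0/(2\Gamma)$ if $\eps_0$ is small.

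Together with \eqref{before}, this gives $|E(t_2)\Delta E(t_1)|\ge c_0/(4\Gamma)$. On the other hand, $P(E_0)(t_2-t_1)^{1/2}\le C\sqrt\tau$. By \eqref{scales}, the ratio of the two quantities tends to $+\infty$ with $T$.
\end{proof}

\end{document}
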